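\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\AA{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\hA}{\widehat A}
\newcommand{\hB}{\widehat B}
\newcommand{\tP}{\widetilde P}
\newcommand{\tQ}{\widetilde Q}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\reg}{\mathrm{reg}}

\title{Additive quotients of smooth affine varieties: factorial and non-factorial}
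\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which surfaces are quotients of smooth factorial affine threefolds by the additive group, with or without the requirement that the quotient morphism be surjective. In particular, a smooth, factorial, simply connected, rational affine threefold can have a singular quotient, even when the quotient morphism is surjective. This answers a question of Gurjar, Koras, Masuda, Miyanishi and Russell. Without factoriality there is no restriction on the singularities: every normal affine variety is a surjective quotient of a smooth affine variety by a free additive action.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A standard way to study an affine threefold $X$ with an action of the additive group $\Ga$ is through its quotient morphism $q\colon X\to Y=\Spec\cO(X)^{\Ga}$, which is an $\AA^1$-fibration over a normal surface. This paper asks how singular $Y$ can be when $X$ is smooth. Quotients of smooth varieties by reductive groups have rational singularities \cite{Boutot}. For additive quotients, the known smoothness results rest on global hypotheses: $Y$ is the plane when $X=\AA^3$ by a theorem of Miyanishi \cite{Miyanishi}, and $Y$ is smooth when $X$ is contractible by a theorem of Kaliman and Saveliev \cite{KS}.

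Gurjar, Koras, Masuda, Miyanishi and Russell asked whether $Y$ is still smooth if $X$ is only assumed to be smooth, factorial, simply connected and rational \cite[Problem 1.4]{GKMMR}. We show that it need not be, and we classify the surfaces that occur. See \S\ref{sec relation} for a comparison with earlier work.

\subsection{Overview of the main results}

Our method is to start from $Y$ and build $X$ out of prescribed local slices. We place the slices in $Y\times\AA^1$ and separate them along a divisor in $Y$. Lagrange interpolation then shows that the result is affine. If no condition is imposed on the class group, this works in every dimension.

\begin{theorem}[Surjective quotients, \S\ref{sec slices}]\label{thm all}
Let $Y$ be a normal affine variety.
\begin{enumerate}[(i)]
\item There is a smooth affine variety $X$ with a free $\Ga$-action whose quotient is $Y$ and whose quotient morphism is surjective.
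\item One can also arrange that all fibres are curves if and only if every point of $Y$ lies in the image of a quasi-finite morphism from a smooth variety of dimension $\dim Y$.
\end{enumerate}
\end{theorem}

Separating the slices splits prime divisors of $Y$ into several components, which enlarges the class group. Our main result is that for surfaces this can be avoided.

\begin{theorem}[Quotients preserving the class group, \S\ref{sec class}]\label{thm class}
Let $Y$ be a normal affine surface with only quotient singularities. Then there is a smooth affine threefold $X$ with a $\Ga$-action whose quotient morphism $q\colon X\to Y$ has the following properties:
\begin{enumerate}[(i)]
\item $q$ is surjective and all its fibres are curves;
\item the fibre over the generic point of each prime divisor of $Y$ is integral;
\item $\Cl(X)\cong\Cl(Y)$ and $\pi_1(X)\cong\pi_1(Y_\reg)$.
\end{enumerate}
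\end{theorem}

From this we obtain the classification in the factorial case.

\begin{theorem}[Quotients of factorial threefolds, \S\ref{sec applications}]\label{thm factorial}
Let $Y$ be a normal affine surface.
\begin{enumerate}[(i)]
\item $Y$ is the quotient of a smooth factorial affine threefold $X$ if and only if $Y$ is factorial.
\item $Y$ is the quotient of such a threefold with surjective quotient morphism if and only if $Y$ is factorial and has only Du Val singularities.
\end{enumerate}
In both cases $X$ can be chosen simply connected if and only if $Y_\reg$ is simply connected, and $X$ is rational if and only if $Y$ is.
\end{theorem}

\begin{corollary}\label{cor problem}
The answer to \cite[Problem 1.4]{GKMMR} is negative. The surface
\[ x^2+y^3=z^5(1-z), \]
which has an $E_8$ singularity, is the quotient of a smooth, factorial, simply connected, rational affine threefold with surjective quotient morphism. If surjectivity is not required, the quotient of such a threefold can have a non-rational singularity.
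\end{corollary}

\subsection{Relation with other works}\label{sec relation}

The closest work is \cite[\S1]{GKMMR}. There the surfaces $\AA^2/\Gamma$, for finite $\Gamma\subset\mathrm{SL}_2$, are obtained as quotients of smooth affine threefolds, and necessary conditions on the quotient in Problem 1.4 are derived. It is also observed that a factorial rational surface with simply connected smooth locus can have an $E_8$ singularity. The `only if' statements in Theorem \ref{thm factorial} use standard arguments, found in \cite{KS,GKMMR}, which we repeat for completeness.

Part (i) of Theorem \ref{thm factorial} is elementary. It uses only the familiar fact that the complement of finitely many points in an affine surface can be the base of a $\Ga$-torsor with affine total space; compare Winkelmann's realisation of quasi-affine algebras as invariant rings \cite{Winkelmann} and the study of locally trivial actions on factorial threefolds in \cite{DFM}. Combined with the surface of \cite{GKMMR}, this already answers the problem as literally posed, but only because the singular point is missed by $q$. Our main contribution is Theorem \ref{thm class}, in which the singular points lie in the image. Extensions of $\Ga$-torsors across a \emph{smooth} point of a surface, with a two-dimensional special fibre, are studied by Dubouloz, Hed\'en and Kishimoto \cite{DHK}.

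Gluing trivial $\Ga$-bundles by cocycles with poles is an idea of Danielewski and Fieseler \cite{Fieseler}, and Lemma \ref{lem glue} is a variant of their construction. We also use affine modifications in the sense of Kaliman and Zaidenberg \cite{KZ}.

\subsection*{Conventions}
We work over $\CC$. Varieties are irreducible and $\Ga$-actions are non-trivial. An affine variety $Y$ is \emph{the quotient} of an affine $\Ga$-variety $X$ if $\cO(Y)=\cO(X)^{\Ga}$. Throughout, $A=\cO(Y)$ and $K$ is its fraction field.

\section{Preliminaries on additive quotients}

In this section we relate the geometry of $X$ to that of its quotient. We use the following standard facts about the locally nilpotent derivation $\partial$ corresponding to the action \cite[Chapter 1]{Freudenburg}. Its kernel $A$ is factorially closed in $\cO(X)$; if $h$ divides $\partial h$, then $\partial h=0$; and the generic fibre of $q$ is $\AA^1_K$. We also need two classical results.

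\begin{lemma}[{Nori \cite[Lemma 1.5]{Nori}}]\label{lem Nori}
Let $V\to W$ be a dominant morphism of smooth varieties with connected general fibre $F$. Then $\pi_1(V)\to\pi_1(W)$ is surjective. If, outside a subset of codimension two in $W$, every fibre contains a point at which the morphism is smooth, then the kernel is the image of $\pi_1(F)$.
\end{lemma}

\begin{lemma}[{Brieskorn \cite[Satz 2.8]{Brieskorn}}]\label{lem Brieskorn}
A normal surface germ which is the image of a smooth surface germ under a finite map is a quotient singularity.
\end{lemma}

\begin{proposition}[Class groups and fundamental groups]\label{prop transfer}
Let $q\colon X\to Y$ be the quotient morphism of a smooth affine threefold. Suppose that all non-empty fibres are curves, and that the fibre over the generic point of each prime divisor of $Y$ is non-empty and integral. Then $\Cl(X)\cong\Cl(Y)$ and $\pi_1(X)\cong\pi_1(Y_\reg)$.
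\end{proposition}

\begin{proof}
Pullback is a bijection from the prime divisors of $Y$ to the prime divisors of $X$ which do not dominate $Y$. Since $\AA^1_K$ has trivial class group and its units are $K^*$, the map $\Cl(Y)\to\Cl(X)$ is an isomorphism.

The set $q^{-1}(\Sing Y)$ has codimension at least two, so removing it does not change $\pi_1(X)$. Over $Y_\reg$ the morphism $q$ is flat, with reduced fibres in codimension at most one. Hence all but finitely many fibres contain a point at which $q$ is smooth. The general fibre is $\AA^1$, and Lemma \ref{lem Nori} applies.
\end{proof}

\begin{proposition}[Necessary conditions]\label{prop necessary}
Let $q\colon X\to Y$ be the quotient morphism of a smooth affine variety.
\begin{enumerate}[(i)]
\item If $q^{-1}(y)$ is a curve, then $y$ lies in the image of a quasi-finite morphism from a smooth variety of dimension $\dim Y$. If $Y$ is a surface, then $y$ is at worst a quotient singularity.
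\item If $X$ is a factorial threefold, then $Y$ is factorial, all non-empty fibres are curves, and $\pi_1(X)$ surjects onto $\pi_1(Y_\reg)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), a general hyperplane section through a point of $q^{-1}(y)$ is smooth and quasi-finite over $Y$ near that point. The statement about surfaces follows from Lemma \ref{lem Brieskorn}.

For (ii), the ring $A$ is factorial because it is factorially closed in $\cO(X)$. A two-dimensional component of $q^{-1}(y)$ would be an invariant prime divisor, and so its equation $h$ would lie in $A$. The maximal ideal of $y$ would then be contained in $h\cO(X)\cap A=hA$, which is impossible as it has height two. Thus $q^{-1}(\Sing Y)$ has codimension at least two, and the last claim follows from Lemma \ref{lem Nori}.
\end{proof}

\section{Surjective quotients via local slices}\label{sec slices}

We first prove a gluing lemma, which is used in all our constructions with surjective quotient morphism, and then deduce Theorem \ref{thm all}.

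\subsection{Gluing by interpolation}

\begin{lemma}[Gluing slices]\label{lem glue}
Let $R$ be a Noetherian domain containing $\CC$, let $0\neq f\in R$, and let $R_1,\dots,R_n$ be finitely generated $R$-subalgebras of $R_f$. Let $s_1,\dots,s_n\in R$ be such that $\delta_i:=\prod_{j\ne i}(s_i-s_j)$ divides $f$ for each $i$. Put
\[ t_i:=\frac{w-s_i}{f^2},\qquad M:=\bigcap_{i=1}^n R_i[t_i]\subseteq R_f[w]. \]
\begin{enumerate}[(i)]
\item The morphisms $\Spec R_i[t_i]\to\Spec M$ are open immersions which cover $\Spec M$. Any two of these charts meet exactly in $\Spec M_f=\Spec R_f[w]$. In particular, $M$ is a finitely generated $R$-algebra.
\item The derivation $\partial=f^2\partial_w$ is locally nilpotent on $M$, has kernel $\bigcap_iR_i$, and satisfies $\partial t_i=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $R[w]\subseteq M$, so $M_f=R_f[w]$. Consider the Lagrange polynomials
\[ e_i:=\delta_i^{-1}\prod_{j\neq i}(w-s_j),\qquad \sum_ie_i=1. \]
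Since $w-s_j=f^2t_j$ and $\delta_i$ divides $f$, we have $e_i\in fR[t_j]$ for $j\neq i$. Moreover
\[ e_i=\prod_{j\neq i}\Bigl(1+\frac{f^2t_i}{s_i-s_j}\Bigr)\in 1+fR[t_i]. \]
Hence $e_i\in M$, and $e_ie_j\in fM$ for $i\neq j$.

If $G\in R_i[t_i]$, then $G\in R_f[t_j]$ for every $j$, so $e_i^NG\in M$ for large $N$. Thus $M[1/e_i]=R_i[t_i][1/e_i]$. As $e_i$ and $f$ generate the unit ideal of $R_i[t_i]$, the $i$th chart maps isomorphically onto $\{e_i\neq0\}\cup\{f\neq0\}$. The relations $\sum e_i=1$ and $e_ie_j\in fM$ now give (i). Part (ii) holds because $\partial$ is differentiation with respect to $t_i$ on $R_i[t_i]$.
\end{proof}

\subsection{Realising normal varieties}

\begin{proof}[Proof of Theorem \ref{thm all}]
For (i), cover a resolution of $Y$ by affine open sets $\Spec A_1,\dots,\Spec A_n$. Then $\bigcap_iA_i=A$ by normality, and there is $0\neq f\in A$ with $A_i\subseteq A_f$ for all $i$. Apply Lemma \ref{lem glue} with $R=A$ and $R_i=A_i$, taking the $s_i$ to be distinct constants. The variety $X=\Spec M$ is covered by the smooth charts $\Spec A_i\times\AA^1$, on which $\Ga$ acts by translation. These charts together surject onto $Y$, and the ring of invariants is $A$.

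In (ii), necessity is Proposition \ref{prop necessary}. For sufficiency, quasi-finite dominant morphisms to a normal variety are open. We can therefore choose finitely many smooth affine varieties $S_i$, quasi-finite and dominant over $Y$, whose images cover $Y$. Let $L/K$ be a finite Galois extension, with group $\Gamma$, such that $\CC(S_i)=L^{\Gamma_i}$ for subgroups $\Gamma_i$. Let $R$ be the integral closure of $A$ in $L$. By Zariski's main theorem $S_i$ is open in $\Spec R^{\Gamma_i}$. Its preimage in $\Spec R$ is an affine open set $\Spec R_i$, with $R_i^{\Gamma_i}=\cO(S_i)$.

Choose $s_i\in R$ with stabiliser $\Gamma_i$, and add constants so that their orbits are disjoint. Choose $0\ne f\in A$ divisible enough that $Y_f$ is smooth and Lemma \ref{lem glue} applies to the pairs $(gR_i,gs_i)$, for all $i$ and all $g\in\Gamma/\Gamma_i$. The group $\Gamma$ acts on $M$, fixing $w$ and commuting with $\partial$. Put $X=\Spec M^\Gamma$.

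Over $Y_f$ we have $X_f=Y_f\times\AA^1$. A point of $\Spec M$ with $f=0$ lies in exactly one chart, which after translating by $\Gamma$ we may take to be $\Spec R_i[t_i]$. Its stabiliser is then contained in $\Gamma_i$, so
\[ S_i\times\AA^1=\Spec R_i[t_i]^{\Gamma_i}\longrightarrow X \]
is \'etale at its image. Hence $X$ is smooth and $\partial$ vanishes nowhere. The morphism $X\to Y$ is surjective with one-dimensional fibres, because the same holds for $\Spec M\to Y$. Finally, the ring of invariants is $K\cap\bigcap_i\cO(S_i)$. Every prime divisor of $Y$ is dominated by a divisor on some $S_i$, so this ring is $A$.
\end{proof}

\section{Quotients preserving the class group}\label{sec class}

The aim of this section is to prove Theorem \ref{thm class}. We describe a smooth local model over each singular point in \S\ref{sec local}, and construct $X$ away from finitely many points of $Y$ in \S\ref{sec global}. The centres of the global construction must be irreducible, so they can only approximate those of the local models. We therefore perturb the local models to match them, and complete the proof in \S\ref{sec filling}.

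If $Y$ is smooth we can take $X=Y\times\AA^1$, so we assume that $Y$ is singular.

\subsection{Local models}\label{sec local}

For a closed point $y\in Y$, write $\hA$ for the completed local ring. Then $\hA=R^\Gamma$, where $(R,\fm)$ is the completed local ring of $\AA^2$ at the origin and $\Gamma\subset\mathrm{GL}_2$ is a finite group acting freely on $\AA^2\setminus\{0\}$. By Artin approximation we may take this identification to come from a common \'etale neighbourhood of $y\in Y$ and $0\in\AA^2/\Gamma$. In particular, polynomials in $R$ are algebraic over $A$. For $s\in R$ put
\[ \delta(s):=\prod_{1\neq g\in\Gamma}(s-gs). \]

\begin{definition}[Admissible elements]
Let $0\neq f\in A$. An element $s\in R$ is \emph{admissible} for $f$ if $s-gs\notin\fm^2$ for all $g\neq1$, and $\delta(s)$ divides $f$ in $R$.
\end{definition}

If $s$ is admissible, each $s-gs$ is a prime element of $R$. The following observation allows us to perturb $s$:
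\begin{equation}\label{eq perturb}
\text{if $s'-s\in\fm^2$ and $s-gs$ divides $s'-gs'$ for all $g$, then $s'$ is admissible.}
\end{equation}
Indeed, $s-gs$ and $s'-gs'$ then have the same non-zero linear part, so they differ by a unit factor.

\begin{lemma}\label{lem f}
There is a non-zero $f\in A$ with reduced divisor such that an admissible element exists at every closed point of $Y$. Any such $f$ vanishes on $\Sing Y$.
\end{lemma}

\begin{proof}
At a smooth point $\Gamma$ is trivial and every element is admissible. At a singular point, let $s$ be a general polynomial of degree at most three vanishing at the origin. No $g\neq1$ has eigenvalue $1$, so $s-gs\notin\fm^2$.

Such polynomials take arbitrary values at any three distinct non-zero points. Thus, for distinct $g,h\neq1$ and $p\neq0$, the equalities $s(p)=(gs)(p)=(hs)(p)$ impose two independent conditions on $s$. By counting dimensions, for general $s$ they hold at only finitely many $p$. Hence $\delta(s)$ is squarefree in $R$.

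Since $\delta(s)$ is non-zero and algebraic over $A$, it divides a non-zero element of $A$. Let $a$ be the product of these elements over the singular points. Take $f$ to be a general linear combination of generators of the radical of $aA$. By Bertini's theorem its divisor is reduced. Each $\delta(s)$ divides a power of $f$, and so divides $f$. At a singular point $\delta(s)\in\fm$, which gives the last claim.
\end{proof}

We fix such an $f$ and write
\[ D:=\{f=0\},\qquad \Sigma:=\Sing Y\cup\Sing D,\qquad Y^\circ:=Y\setminus\Sigma,\qquad D^\circ:=D\setminus\Sigma. \]
The set $\Sigma\subset D$ is finite. At each $y\in\Sigma$ we fix an admissible element $s$, and we omit $y$ from the notation $\hA,R,\Gamma,s$. The homomorphism $A\to\hA$ is regular and $\hA\to R$ is \'etale away from the closed point, so $f$ is squarefree in $R$. For a height one prime $\fp\subset R$ containing $f$, define a valuation on $\hA_f[w]$ by
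\[ \nu_\fp(G):=\operatorname{ord}_{\fp R[t]}G(s+f^2t). \]

\begin{proposition}[The local model]\label{prop local}
For admissible $s$, the ring
\[ N(s):=\{G\in\hA_f[w]\ :\ \nu_\fp(G)\geq0\text{ for all }\fp\} \]
is regular and finitely generated over $\hA$. Its fibre over the closed point is a curve.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem glue} to the elements $gs$ for $g\in\Gamma$, with all $R_i$ equal to $R$. This gives a regular ring $M$ with an action of $\Gamma$ fixing $w$, and $M^\Gamma=N(s)$. Away from the closed fibre, $\Gamma$ acts freely because it does so on the base. The closed fibre is a disjoint union of lines, one in each chart, which $\Gamma$ permutes simply transitively. Thus $\Spec M\to\Spec N(s)$ is finite \'etale. The claims follow, using the Artin--Tate lemma for finite generation.
\end{proof}

For a formal branch $b$ of $D$ at $y\in\Sigma$, let $K_b$ be its function field, a complete discretely valued field, and let $\overline K_b$ be an algebraic closure. We call an element of $\overline K_b$ \emph{integral} if its valuation is non-negative. Let $\Lambda_b$ be the finite set of homomorphisms $R\to\overline K_b$ extending $\hA\to K_b$. Their kernels are the primes $\fp$ lying over $b$.

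\begin{lemma}[Lifting small perturbations]\label{lem lift}
Fix $y\in\Sigma$. Suppose we are given a Galois-equivariant function $\phi\colon\Lambda_b\to\overline K_b$ for each branch $b$ at $y$. If all values of these functions are sufficiently small, there is $\epsilon\in\fm^2$ such that $\lambda(\epsilon)=\phi(\lambda)$ for all $b$ and all $\lambda\in\Lambda_b$.
\end{lemma}

\begin{proof}
Such a collection of functions is the same as an element of $\prod_\fp\operatorname{Frac}(R/\fp)$, the total ring of fractions of $R/fR$. The image of $\fm^2$ contains a power of the Jacobson radical of the normalisation of $R/fR$, because this normalisation is finite. It is therefore a neighbourhood of zero.
\end{proof}

\subsection{Irreducible centres}\label{sec global}

We will apply the following lemma twice.

\begin{lemma}[Approximation by irreducible covers]\label{lem approx}
Let $E$ be a smooth irreducible affine curve. Let $\Pi$ be a proper subset of its set of places at infinity, and for $\beta\in\Pi$ let $F_\beta$ be a monic polynomial of degree $d\geq1$ over the completion of $\CC(E)$ at $\beta$. Then there is a monic $F\in\cO(E)[T]$ of degree $d$, arbitrarily close to each $F_\beta$, whose zero scheme in $E\times\AA^1$ is smooth and irreducible.
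\end{lemma}

\begin{proof}
Choose $p\in E$. By Riemann--Roch, allowing poles at a place at infinity outside $\Pi$, there is a monic $F_0$ which is close to each $F_\beta$ and is Eisenstein at $p$. For the same reason there is a finite-dimensional space $W\subset\cO(E)$ of functions which vanish to high order at $\Pi\cup\{p\}$ and have no common zero on $E\setminus\{p\}$. Put $F=F_0+h$ for general $h\in W$. Its zero scheme is smooth over $E\setminus\{p\}$ by Bertini's theorem. Since $F$ is monic and Eisenstein at $p$, the zero scheme is also smooth over $p$ and irreducible.
\end{proof}

We also use continuity of roots over a complete field. If $F$ is monic and separable and $F^*$ is a sufficiently close monic polynomial of the same degree, there is a Galois-equivariant bijection $\alpha\mapsto\alpha^*$ between their roots, with $\alpha^*$ as close to $\alpha$ as we wish.

\subsubsection{The first modification}
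For each branch $b$ of $D$ at a point of $\Sigma$, choose a monic separable $P_b\in K_b[w]$ whose integral roots are exactly the values $\lambda(s)$, for $\lambda\in\Lambda_b$. By including non-integral roots we can make all the $P_b$ have the same degree. Apply Lemma \ref{lem approx} to each component of $D^\circ$. This is possible because each component of $D$ is affine, and so has a place not centred on $Y$. We obtain a monic $P\in\cO(D^\circ)[w]$ such that
\[ C:=\{P=0\}\subset D^\circ\times\AA^1 \]
is smooth, and is irreducible over each component of $D^\circ$.

By Lemma \ref{lem lift}, if the approximation is close enough there is $s'\in s+\fm^2$ with $\lambda(s')=\lambda(s)^*$ for all $\lambda$. For $g\neq1$, the prime ideal $(s-gs)$ contains $f$, so it is the kernel of some $\lambda$. Then $\lambda(s)=(\lambda\circ g)(s)$, and hence $\lambda(s')=(\lambda\circ g)(s')$. Thus $s-gs$ divides $s'-gs'$, and $s'$ is admissible by \eqref{eq perturb}. After replacing $s$ by $s'$,
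\begin{equation}\label{eq first}
\text{the integral roots of $P$ in $\overline K_b$ are exactly the $\lambda(s)$, for $\lambda\in\Lambda_b$.}
\end{equation}

Let $X_1$ be the affine modification of $Y^\circ\times\AA^1$ along $D^\circ\times\AA^1$ with centre $C$. Over an affine open set $V\subseteq Y^\circ$ it is given by $fu_V=P_V(w)$, where $P_V$ lifts $P$. It is smooth, since the divisor and the centre are smooth. The coordinates $u_V$ differ by polynomials in $w$. Hence the divisor $E_1=\{f=0\}\subset X_1$ is a $\Ga$-torsor over the affine curve $C$, and we may write $E_1=C\times\AA^1$ with coordinate $u$.

To compare $X_1$ with the local models, choose $c\in A$, non-zero on each component of $D$, such that $cP$ lifts to a polynomial $\tP\in A[w]$. The function
\[ v:=\tP(w)/f \]
is regular on $X_1$, and $v|_{E_1}=cu+c_0$ for some $c_0\in\cO(C)$. By \eqref{eq first}, $\tP(s)$ lies in every $\fp$, so at each point of $\Sigma$ we have an element
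\[ r:=\tP(s)/f\in R. \]

\subsubsection{The second modification}
The places of $C$ over a branch $b$ correspond to Galois orbits of roots $\alpha\in\overline K_b$ of $P$, with completed function field $K_b(\alpha)$. For each such place, choose a monic separable polynomial in $v$ over $K_b(\alpha)$ whose integral roots are exactly the values $\lambda(r)$ with $\lambda(s)=\alpha$. There are no such values if $\alpha$ is not integral. As before, we make all the degrees equal and positive.

Rewrite these polynomials in the variable $u$, rescale them to be monic, and apply Lemma \ref{lem approx} to each component of $C$. We obtain a monic $Q\in\cO(C)[u]$ such that
\[ C':=\{Q=0\}\subset E_1 \]
is smooth, and is irreducible over each component of $D^\circ$. The $\overline K_b$-points of $C'$ at which $w$ and $v$ are both integral have coordinates $(w,v)=(\lambda(s),r_\lambda)$. Here $r_\lambda$ is close to $\lambda(r)$ and depends Galois-equivariantly on $\lambda$.

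Since $P$ is separable, $\lambda(\partial_w\tP(s))\neq0$. By Lemma \ref{lem lift}, if the approximation is close enough there is $\epsilon\in\fm^2$ with
\[ \lambda(\epsilon)=\frac{r_\lambda-\lambda(r)}{\lambda(\partial_w\tP(s))}\qquad\text{for all }\lambda. \]
Replace $s$ by $s+f\epsilon$, which is admissible by \eqref{eq perturb}. This does not change $\lambda(s)$, and it adds $\epsilon\,\partial_w\tP(s)$ to $r$ modulo $f$. Therefore
\begin{equation}\label{eq second}
\text{the $\overline K_b$-points of $C'$ with $w,v$ integral are exactly the $(\lambda(s),\lambda(r))$, for $\lambda\in\Lambda_b$.}
\end{equation}

Let $X^\circ$ be the affine modification of $X_1$ along $E_1$ with centre $C'$. Locally it is given by $fu'=\tQ$, where $\tQ$ is a function on $X_1$ lifting $Q$. It is smooth, it is affine over $Y^\circ$, and it equals $Y_f\times\AA^1$ over $Y_f$. Its divisor $\{f=0\}$ is an $\AA^1$-bundle over $C'$, and $C'\to D^\circ$ is finite and surjective. Hence $X^\circ\to Y^\circ$ is flat and has properties (i) and (ii) of Theorem \ref{thm class}.

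The derivation $f\partial_w$ is regular on $X_1$, so $\partial=f^2\partial_w$ is regular on $X^\circ$. It is locally nilpotent on
\[ B:=\cO(X^\circ)\subseteq K[w]. \]
Its kernel is $B\cap K=\cO(Y^\circ)=A$, by faithful flatness and the normality of $Y$.

\subsection{The fibres over the remaining points}\label{sec filling}

\begin{proof}[Proof of Theorem \ref{thm class}]
Put $X=\Spec B$. Since $X^\circ\to Y^\circ$ is affine, the preimage of $Y^\circ$ in $X$ is $X^\circ$. We will show that $X$ agrees with the local model near the fibre over each $y\in\Sigma$.

Fix $y\in\Sigma$, and put $\hB=B\otimes_A\hA$ and $\widehat X^\circ=X^\circ\times_Y\Spec\hA$. The scheme $\widehat X^\circ$ is regular, and $\hB=\cO(\widehat X^\circ)$ by flat base change. Hence $\hB$ consists of those elements of $\hA_f[w]$ which have no pole along any component of $\{f=0\}\subset\widehat X^\circ$. These components correspond to the closed points of the schemes $C'\times_{D^\circ}\Spec K_b$, for the branches $b$ at $y$. Call a component \emph{bounded} if $w$ and $v$ are integral at the corresponding point, and \emph{unbounded} otherwise.

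We claim that the valuations of the bounded components are exactly the $\nu_\fp$. Over the local ring of a component of $D$, the variety $X^\circ$ is given by
\[ fv=\tP(w),\qquad fu'=\tQ(w,v). \]
Substituting $w=s+f^2t$ gives the following congruences modulo $f^2$ in $R_\fp[t]$:
\[ v\equiv r+f\,\partial_w\tP(s)\,t,\qquad
\tQ(w,v)\equiv\tQ(s,r)+f\,\partial_w\tP(s)\,\partial_v\tQ(s,r)\,t. \]
By \eqref{eq second} we have $\tQ(s,r)\in\fp R_\fp=fR_\fp$, so the substitution defines a morphism $\Spec R_\fp[t]\to\widehat X^\circ$. As $P$ and $Q$ are separable, $u'$ reduces modulo $\fp$ to a polynomial of degree one in $t$. Thus the closed fibre dominates the component given by $(s,r)$ modulo $\fp$. Since $f$ is a uniformiser on both sides, the valuation of this component is $\nu_\fp$. By \eqref{eq second}, the components obtained in this way are exactly the bounded ones. This proves the claim, and shows that $\hB\subseteq N(s)$.

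Now consider an unbounded component, and its centre in $\Spec\hA[w,v]$. The closure of this centre misses the fibre over $y$. Otherwise $w$ and $v$ would be integral for a valuation of its residue field centred at $y$, whereas the valuation of the complete field $K_b$ has only one extension. There are finitely many unbounded components, so there is an element
\[ e\in\hA[w,v]\subseteq\hB \]
which vanishes along all of them and is congruent to $1$ modulo the maximal ideal of $\hA$. Multiplying any element of $N(s)$ by a high power of $e$ removes its poles along the unbounded components. Hence
\[ \hB[1/e]=N(s)[1/e]. \]

The open sets $\{e\neq0\}$ and $\widehat X^\circ$ cover $\Spec\hB$. By Proposition \ref{prop local}, $\hB$ is therefore regular and finitely generated over $\hA$. Its closed fibre is that of $N(s)$, which is a curve. By faithfully flat descent, $B\otimes_A\cO_{Y,y}$ is regular and finitely generated over $\cO_{Y,y}$, with the same closed fibre.

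Since $\Sigma$ is finite and $X^\circ\to Y^\circ$ is of finite type, some finitely generated $A$-subalgebra of $B$ agrees with $B$ at every point of $Y$, and so equals $B$. Thus $X$ is a smooth affine threefold with quotient $Y$, and (i) and (ii) hold. Property (iii) follows from Proposition \ref{prop transfer}.
\end{proof}

\section{Applications to factorial threefolds}\label{sec applications}

In this section we deduce the classification and give explicit singular quotients.

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm factorial}]
Suppose that $Y$ is the quotient of a smooth factorial affine threefold $X$. By Proposition \ref{prop necessary}, $Y$ is factorial, and $Y_\reg$ is simply connected if $X$ is. If $q$ is surjective, the same proposition shows that $Y$ has only quotient singularities. They are Du Val because the canonical divisor of a factorial surface is Cartier.

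Conversely, suppose that $Y$ is factorial. Choose $h_1,h_2\in A$ whose common zero set $Z$ is finite and contains $\Sing Y$. The affine threefold
\begin{equation}\label{eq torsor}
X=\{h_1u_1+h_2u_2=1\}\subset Y\times\AA^2,
\end{equation}
with the derivation $h_2\partial_{u_1}-h_1\partial_{u_2}$, is a $\Ga$-torsor over $Y\setminus Z$. It is therefore smooth, and its ring of invariants is $\cO(Y\setminus Z)=A$. By Proposition \ref{prop transfer} it is factorial, with $\pi_1(X)\cong\pi_1(Y_\reg)$. If $Y$ has only Du Val singularities, Theorem \ref{thm class} gives a threefold with the same properties and with $q$ surjective.

Finally, $X$ is birational to $Y\times\AA^1$. By Castelnuovo's theorem, it is rational if and only if $Y$ is.
\end{proof}

\subsection{Singular quotients of simply connected rational threefolds}

\begin{proposition}\label{prop examples}
Let $a,b\geq2$ be coprime, let $m\geq1$, and put $n=abm-1$. The surface
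\[ Y=\{x^a+y^b=z^n(1-z)\}\subset\AA^3 \]
is factorial and rational, and $Y_\reg$ is simply connected. Its only singular point is the origin, where it is analytically isomorphic to $x^a+y^b=z^n$.
\end{proposition}

\begin{proof}
The statement about singularities is immediate from the equation. Where $z\neq0$, put $\xi=x/z^{bm}$ and $\eta=y/z^{am}$. The equation becomes $1/z=1+\xi^a+\eta^b$, so $Y_z$ is a principal open subset of $\AA^2$. In particular, $Y$ is rational. The element $z$ is prime because $x^a+y^b$ is irreducible, so $Y$ is factorial by Nagata's criterion.

The morphism $z\colon Y_\reg\to\AA^1$ has connected general fibre $F$, and every fibre contains a point at which it is smooth. By Lemma \ref{lem Nori}, $\pi_1(F)$ surjects onto $\pi_1(Y_\reg)$. The function $z^n(1-z)$ maps a neighbourhood of $z=1$ biholomorphically onto a small disc. The preimage of this neighbourhood in $Y_\reg$ is isomorphic to $\{|x^a+y^b|<\varepsilon\}\subset\CC^2$, which is contractible by weighted scaling and contains a general fibre. Hence the image of $\pi_1(F)$ is trivial.
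\end{proof}

\begin{proof}[Proof of Corollary \ref{cor problem}]
For $(a,b,m)=(2,3,1)$, the surface of Proposition \ref{prop examples} has a single singular point, of type $E_8$. Theorem \ref{thm factorial}(ii) gives the first claim. For $(a,b,m)=(2,3,2)$ the singularity is $x^2+y^3=z^{11}$. This is a hypersurface singularity which is not Du Val, and so is not rational. Theorem \ref{thm factorial}(i) gives the second claim; by \eqref{eq torsor}, one may take
\[ X=\{x^2+y^3=z^{11}(1-z),\quad xu_1+zu_2=1\}\subset\AA^5. \qedhere \]
\end{proof}

\begin{thebibliography}{GKMMR}

\bibitem[Bou]{Boutot} J.-F. Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. \textbf{88} (1987), 65--68.

\bibitem[Bri]{Brieskorn} E. Brieskorn, \emph{Rationale Singularit\"aten komplexer Fl\"achen}, Invent. Math. \textbf{4} (1968), 336--358.

\bibitem[DFM]{DFM} A. Dubouloz, D. R. Finston and P. D. Mehta, \emph{Factorial threefolds with $\Ga$-actions}, arXiv:0902.3873.

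\bibitem[DHK]{DHK} A. Dubouloz, I. Hed\'en and T. Kishimoto, \emph{Equivariant extensions of $\Ga$-torsors over punctured surfaces}, arXiv:1707.08768.

\bibitem[Fie]{Fieseler} K.-H. Fieseler, \emph{On complex affine surfaces with $\CC^+$-action}, Comment. Math. Helv. \textbf{69} (1994), 5--27.

\bibitem[Fre]{Freudenburg} G. Freudenburg, \emph{Algebraic theory of locally nilpotent derivations}, second edition, Encyclopaedia Math. Sci. 136, Springer, 2017.

\bibitem[GKMMR]{GKMMR} R. V. Gurjar, M. Koras, K. Masuda, M. Miyanishi and P. Russell, \emph{Affine threefolds admitting $\Ga$-actions}, Math. Ann. \textbf{373} (2019). Numbering refers to arXiv:1502.01849.

\bibitem[KS]{KS} S. Kaliman and N. Saveliev, \emph{$\CC_+$-actions on contractible threefolds}, Michigan Math. J. \textbf{52} (2004), 619--625.

\bibitem[KZ]{KZ} S. Kaliman and M. Zaidenberg, \emph{Affine modifications and affine hypersurfaces with a very transitive automorphism group}, Transform. Groups \textbf{4} (1999), 53--95.

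\bibitem[Miy]{Miyanishi} M. Miyanishi, \emph{Regular subrings of a polynomial ring}, Osaka J. Math. \textbf{17} (1980), 329--338.

\bibitem[Nor]{Nori} M. V. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 305--344.

\bibitem[Win]{Winkelmann} J. Winkelmann, \emph{Invariant rings and quasiaffine quotients}, Math. Z. \textbf{244} (2003), 163--174.

\end{thebibliography}

\end{document}
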